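\documentclass{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\ensuremath{\mathbb N}}
\newcommand{\Gcal}{\ensuremath{\mathcal G}}

\title{A note on two theorems about subgraphs of locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Lehner characterised the closed graph classes whose members all embed into a single connected, locally finite graph. He also showed that no countable graph of bounded degree contains every connected graph of maximum degree at most $3$. We give short, elementary proofs of both results. For the first we use an explicit graph whose vertices are finite lists of neighbourhoods. For the second we start from a cycle and repeatedly attach a path of length $3$, each time halving a weighted count of embeddings.
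\end{abstract}

\section{Introduction}

A graph $H$ \emph{(strongly) contains} a graph class $\Gcal$ if each member of $\Gcal$ is isomorphic to an (induced) subgraph of $H$. Rado \cite{rado} constructed a countable graph which strongly contains all countable graphs. In the same paper he recorded de Bruijn's observation that no countable, locally finite graph contains all connected, locally finite graphs.

Lehner \cite{lehner} investigated which smaller classes do fit into a locally finite graph. The purpose of this note is to give simpler proofs of his two main results.

The first of them needs some notation. Write $B_G(v,r)$ for the subgraph of $G$ induced by the vertices at distance at most $r$ from $v$. We identify two such balls if they have the same radius $r$ and are isomorphic as graphs rooted at their centres. The balls occurring in members of $\Gcal$ are the vertices of a tree $T(\Gcal)$, in which the parent of $B_G(v,r)$ is $B_G(v,r-1)$ for $r \geq 1$. The class $\Gcal$ is \emph{closed} if every connected graph all of whose balls are vertices of $T(\Gcal)$ belongs to $\Gcal$. Finally, $T_\infty$ is the regular tree of countably infinite degree.

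\begin{theorem}[Lehner]
\label{thm:closed}
For a closed class $\Gcal$ of connected, locally finite graphs, the following are equivalent.
\begin{enumerate}
    \item Some connected, locally finite graph strongly contains $\Gcal$.
    \item Some connected, locally finite graph contains $\Gcal$.
    \item No subgraph of $T(\Gcal)$ is a subdivision of $T_\infty$.
\end{enumerate}
\end{theorem}

The proof in \cite{lehner} splits a space of rooted graphs into compact pieces by transfinite induction, glues together the balls of each piece, and obtains the embeddings by a compactness argument. We keep the idea of splitting the class into countably many pieces, but only keep track of the sizes of balls. The graph containing a piece is a labelled variant of Lehner's glued graph, and the labels allow us to write down the embeddings directly. No topology, transfinite induction or compactness is needed. The step from $T(\Gcal)$ to sizes of balls is an instance of a classical dichotomy of Hurewicz and Kechris for closed subsets of $\N^\N$, see \cite{kechris}. We prove it in full, using de Bruijn's diagonal argument and the condensation argument familiar from the Cantor--Bendixson theorem.

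The second result answered a question of Huynh, Mohar, \v{S}\'amal, Thomassen and Wood \cite{huynh}. Let $\Gcal_d$ be the class of connected graphs with all degrees less than $d$.

\begin{theorem}[Lehner]
\label{thm:degree}
No countable graph of bounded degree contains $\Gcal_4$.
\end{theorem}

Lehner's proof uses a probability measure on infinite sequences of permutations. The theorem was rediscovered by Petrov, as reported by Petrunin \cite[\S 15]{petrunin}, who adapts their argument to a wider class of maps. That version needs no measure. It rules out the possible images of a root one after another, each by adding a matching to a sufficiently long new segment of a ray. Both versions rest on an asymptotic enumeration: there are superexponentially many matchings, and only exponentially many of them can be embedded at a given vertex. A similar enumeration underlies recent work of Tucker-Drob \cite{tuckerdrob} on coarse embeddings.

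Like these arguments, ours exploits the fact that a walk in a graph of bounded degree has few continuations. However, it replaces the enumeration by a pigeonhole step of constant size. If all degrees are at most $\Delta$, then at most $\Delta^3$ walks of length $3$ start at any vertex. So among $2\Delta^3$ possible ends for a new path of length $3$, one halves the number of embeddings. The proof consists of repeating this step. Weighting the embeddings, in the spirit of the potential method of Erd\H{o}s and Selfridge \cite{erdosselfridge}, takes care of all images of the root at once.

\section{Preliminaries}

All graphs are simple and countable. We write $\N = \{1,2,\dots\}$ and $[n] = \{1,\dots,n\}$, and $|G|$ denotes the number of vertices of $G$. An \emph{embedding} of $G$ into $H$ is an injective map $V(G) \to V(H)$ which sends edges to edges. It is \emph{strong} if it also sends non-edges to non-edges.

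Let $\Gcal$ be a class of connected, locally finite graphs, and let $\Gcal^\bullet$ be the class of rooted graphs $(G,v)$ with $G \in \Gcal$ and $v \in V(G)$. All balls in members of $\Gcal$ are finite, so $T(\Gcal)$ is countable. Its root is the ball of radius $0$, and we count each of its vertices among its own descendants. The \emph{ray of} $(G,v) \in \Gcal^\bullet$ is the path $B_G(v,0), B_G(v,1), \dots$ in $T(\Gcal)$.

Given $f \colon \N \to \N$, call a rooted graph $(G,v)$ \emph{$f$-bounded} if $|B_G(v,r)| \leq f(r)$ for all $r \in \N$. Borrowing a term from \cite{kechris}, call a class of rooted graphs \emph{$\sigma$-bounded} if there are functions $f_1, f_2, \dots$ such that each member is $f_i$-bounded for some $i$. Subclasses and countable unions of $\sigma$-bounded classes are again $\sigma$-bounded.

\begin{lemma}
\label{lem:host}
For every $f \colon \N \to \N$ there is a countable, locally finite graph $H_f$ into which every connected, $f$-bounded rooted graph has a strong embedding.
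\end{lemma}

\begin{proof}
The vertices of $H_f$ are the sequences $(N_1,\dots,N_n)$ with $n \in \N$ and $N_i \subseteq [f(i)]$ for all $i \leq n$. For $m<n$, join $(N_1,\dots,N_n)$ to its initial segment $(N_1,\dots,N_m)$ if $n \in N_m$. There are finitely many sequences of each length, and the neighbours of a sequence of length $m$ have length at most $\max\{m,f(m)\}$. Thus $H_f$ is countable and locally finite.

Let $(G,v)$ be connected and $f$-bounded. Name its vertices $1,2,\dots$ in order of non-decreasing distance from $v$, and let $N(i)$ be the set of neighbours of $i$. Vertex $i$ has distance less than $i$ from $v$, so $N(i) \subseteq V(B_G(v,i)) \subseteq [f(i)]$. Hence
\[
n \mapsto (N(1),\dots,N(n))
\]
is an injective map $V(G) \to V(H_f)$. The images of $m<n$ are adjacent if and only if $n \in N(m)$, so it is a strong embedding.
\end{proof}

\section{Graph classes contained in a locally finite graph}

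This section contains the proof of Theorem~\ref{thm:closed}. We first record what Lemma~\ref{lem:host} says about classes which need not be closed. This is \cite[Theorem 3.1]{lehner}, restated in terms of sizes of balls.

\begin{theorem}
\label{thm:general}
For any class $\Gcal$ of connected, locally finite graphs, the following are equivalent.
\begin{enumerate}
    \item \label{itm:strong} Some connected, locally finite graph strongly contains $\Gcal$.
    \item \label{itm:weak} Some connected, locally finite graph contains $\Gcal$.
    \item \label{itm:bounded} $\Gcal^\bullet$ is $\sigma$-bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication \ref{itm:strong} $\implies$ \ref{itm:weak} is clear.

For \ref{itm:weak} $\implies$ \ref{itm:bounded}, let $H$ be a graph as in \ref{itm:weak}. An embedding of $G$ into $H$ which sends $v$ to $u$ maps $B_G(v,r)$ injectively into $B_H(u,r)$. So we can use the countably many functions $r \mapsto |B_H(u,r)|$, where $u \in V(H)$.

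For \ref{itm:bounded} $\implies$ \ref{itm:strong}, let $f_1,f_2,\dots$ witness \ref{itm:bounded} and take the disjoint union of the graphs $H_{f_i}$. By Lemma~\ref{lem:host}, each member of $\Gcal$ has a strong embedding into a component of this union. Choose one vertex in each component and link the chosen vertices by a finite or one-way infinite path. The result is connected and locally finite, and no edge has been added within a component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Theorem~\ref{thm:general}, it is enough to show that $T(\Gcal)$ contains a subdivision of $T_\infty$ if and only if $\Gcal^\bullet$ is not $\sigma$-bounded.

Suppose that $S \subseteq T(\Gcal)$ is a subdivision of $T_\infty$, and let $f_1,f_2,\dots \colon \N \to \N$ be arbitrary. Starting at any vertex of $S$ and moving away from the root within $S$, we reach a vertex with infinitely many children in $S$. These children are distinct balls of the same radius, so their sizes are unbounded. We can therefore choose balls $B_1,B_2,\dots$ in $S$, with radii $r_1<r_2<\dots$, such that $B_{i+1}$ is a descendant of $B_i$ and
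\[
|B_i| > f_i(r_i) \qquad \text{for all } i \in \N.
\]
Identify each $B_i$ with the ball of radius $r_i$ around the centre of $B_{i+1}$. The union of the $B_i$ is then a connected rooted graph $(G,v)$ with $B_G(v,r_i) = B_i$. Any ball $B_G(u,r)$ lies inside $B_i$ once $r_i \geq \operatorname{dist}(u,v)+r$, and so it also occurs as a ball in a member of $\Gcal$ in which $B_i$ occurs. As $\Gcal$ is closed, $G \in \Gcal$. But $(G,v)$ is not $f_i$-bounded for any $i$. Hence $\Gcal^\bullet$ is not $\sigma$-bounded.

Conversely, suppose that $\Gcal^\bullet$ is not $\sigma$-bounded. Call a vertex $B$ of $T(\Gcal)$ \emph{light} if the members of $\Gcal^\bullet$ whose rays pass through $B$ form a $\sigma$-bounded class, and \emph{heavy} otherwise. The root is heavy, and so is the parent of any other heavy vertex.

We claim that every heavy vertex $B$ has a descendant with infinitely many heavy children. If not, then $B$ has only finitely many heavy descendants of each radius. The members of $\Gcal^\bullet$ whose rays pass through $B$ and contain only heavy vertices are then $f$-bounded for a single function $f$. Those whose rays contain a light vertex form a $\sigma$-bounded class, since there are only countably many light vertices. Thus $B$ is light, a contradiction.

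Now take a vertex with infinitely many heavy children. From each of these children, follow a path (possibly of length $0$) to a descendant with infinitely many heavy children, and repeat from there. Distinct children of a vertex have no common descendants, so this produces a subdivision of $T_\infty$.
\end{proof}

\section{Graphs of bounded degree}

The proof of Theorem~\ref{thm:degree} uses none of the preceding results.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Let $H$ be a graph with $V(H) \subseteq \N$ and all degrees at most $\Delta \in \N$, and put $k = 2\Delta^3$. Let $G_0$ be a cycle of length $k+1$ and fix a vertex $v$ on it. Define the \emph{weight} of a finite graph $F \supseteq G_0$ by
\[
w(F) = \sum_{\iota} 2^{-\iota(v)},
\]
where $\iota$ runs over all embeddings of $F$ into $H$. For each image of $v$ there are at most $\Delta^k$ embeddings of $G_0$, so $w(G_0) \leq \Delta^k$.

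We construct finite, connected graphs $G_0 \subseteq G_1 \subseteq \dots$, each with exactly $k+1$ vertices of degree $2$ and all other vertices of degree $3$, such that $w(G_{n+1}) \leq w(G_n)/2$. Let $x,y_1,\dots,y_k$ be the vertices of degree $2$ in $G_n$. Obtain $F_j$ from $G_n$ by adding a path $x\,a\,b\,y_j$ with new vertices $a$ and $b$. Then $F_j$ has the required degrees, with $a$ and $b$ taking the place of $x$ and $y_j$ as vertices of degree $2$.

Fix an embedding $\iota$ of $G_n$ into $H$. An extension of $\iota$ to an embedding of some $F_j$ is given by a walk of length $3$ in $H$ starting at $\iota(x)$. This walk also determines $j$, because it ends at $\iota(y_j)$ and $\iota$ is injective. There are at most $\Delta^3$ such walks, so summing over $\iota$ gives
\[
w(F_1) + \dots + w(F_k) \leq \Delta^3\, w(G_n).
\]
Since $k = 2\Delta^3$, some $F_j$ has weight at most $w(G_n)/2$. Let this be $G_{n+1}$.

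The graph $G = \bigcup_n G_n$ belongs to $\Gcal_4$. An embedding $\iota$ of $G$ into $H$ would restrict to an embedding of every $G_n$, giving
\[
0 < 2^{-\iota(v)} \leq w(G_n) \leq 2^{-n}\Delta^k \qquad \text{for all } n,
\]
which is impossible. Hence $H$ does not contain $\Gcal_4$.
\end{proof}

The proof gives slightly more than was claimed. Let $X_n$ consist of the $k+1$ vertices of degree $2$ in $G_n$ and the two vertices added to form $G_{n+1}$. Then $(X_n)_{n \geq 0}$ is a path-decomposition of $G$. So every countable graph of maximum degree at most $\Delta$ already omits a member of $\Gcal_4$ of path-width at most $2\Delta^3+2$.

\end{document}
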